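\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{tikz}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}

\title{Sequential Phragm\'en Is 2-Stable: A Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the approximate core stability of sequential Phragm\'en in approval-based committee elections.
With $k$ seats and total voter weight $n$, a committee is $2$-stable if no nonempty set $T$ of candidates is strictly preferred to it by voters of weight $\frac{2n|T|}{k}$ or more.
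Lin and Wang~[arXiv~2026] proved that sequential Phragm\'en meets this standard for all voter weights and all ways of breaking ties.
We give a short, self-contained proof of their theorem.
Their argument bounds a sum of squared load increments, applies Cauchy--Schwarz twice, and resolves an inequality with a square root.
We replace these steps with one observation: given two independent random moments, a voter has at least as much unspent money at the first as at the second with probability at least $\frac12$.
The proof yields the slightly stronger bound $\frac{2n|T|}{k+1}$.
\end{abstract}

\section{Introduction}

In approval-based committee voting, $k$ seats are filled on the basis of ballots that list the candidates each voter finds acceptable.
A voter values a committee by the number of its members on her ballot.
The core, introduced in this setting by Aziz et al.~\cite{aziz2017}, is a demanding test of proportional representation.
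It asks that no group be able to make all of its members better off using only its own share of the seats.
The relaxation called $\lambda$-stability admits an objection only when the group is at least $\lambda$ times as large as its proposal would normally require.

Following the work of Cheng et al.~\cite{cheng2020} on stable lotteries, Jiang, Munagala, and Wang~\cite{jiang2020} showed that $16$-stable committees exist in every approval election.
Gao, Sun, and Vondr\'ak~\cite{gao2025} lowered the factor to $3.651$.
Lin and Wang~\cite{linwang2026} then proved that the classical sequential Phragm\'en rule achieves the factor $2$, and that it achieves no smaller constant.
Becker, Greger, and Peters~\cite{becker2026core} reached the exact core with a new rule, a result that gives no guarantee for the committees of sequential Phragm\'en.

We give a simpler proof of Lin and Wang's $2$-stability theorem, including weighted voters, arbitrary tie-breaking, and the strict inequality.
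The proof starts from the definition of the rule and uses no earlier result.

\paragraph{Our Technique.}
Think of voters as earning money at a constant rate during a time interval $(0,L]$ and spending it on winners.
At any moment, let a voter offer each approved winner what she pays for it in the run, and each approved loser her current balance.
No candidate is offered more than its unit cost in total.
Now suppose that a voter prefers $T$ to the outcome.
Our main observation is that \emph{her total offer to $T$ is at least the amount of time during which her balance is no higher than it is now}.
At a random moment, this amount has expectation at least $\frac L2$ by symmetry.
Hence the voters who prefer $T$ have weight at most $\frac{2|T|}{L}$.
Running the rule for one extra round makes $L\ge\frac{k+1}{n}$, which finishes the proof.

The only earlier proof we know is that of Lin and Wang, and we keep its setup: the gaps between a voter's successive loads, the averaging of balances over time, and the separate treatment of winners and losers in $T$.
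What changes is the estimate.
They integrate balances to bound a weighted sum of squared gaps, with a separate argument near time zero for strictness (their Lemma~2).
They then apply Cauchy--Schwarz over gaps and again over voters (their Lemma~3), and obtain a contradiction from an auxiliary inequality with a square root (their Lemma~4).
None of these calculations occurs here.
The factor $2$ comes from the symmetry, applied to one voter at a time, and strictness comes from $k+1>k$.
We also do not need the monotonicity of the selected heights (part of their Lemma~1).

\paragraph{Additional Related Work.}
Janson~\cite{janson2016} and Brill et al.~\cite{brill2024} give detailed accounts of sequential Phragm\'en, and the quota $\frac{n}{k+1}$ is familiar from its other proportionality guarantees~\cite{janson2018}.
The description of the rule in terms of money earned over time appears in Skowron~\cite{skowron2021}, who bounded its proportionality degree with a quadratic potential function.

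Personal prices are an established way to certify core stability.
Examples are stable priceability~\cite{peters2021}, Lindahl priceability~\cite{munagala2022}, and its frugal variant~\cite{golz2026}.
Our offers have the same form as those of Becker, Greger, and Peters~\cite[Section~3]{becker2026core}, where a deviating voter keeps her payments to retained winners and offers a reserve to each new candidate.
Their argument requires the reserve to be at least as large as each of her payments.
A Phragm\'en balance need not have this property, and the symmetry argument takes its place at the cost of a factor $2$.
Exchanging two independent samples is itself a standard device, and our contribution is its application to balances.

\section{Model}\label{sec:model}

We use the setting and notation of~\cite{linwang2026}.
An election has finite nonempty sets $\mathcal C$ of candidates and $\mathcal N$ of voters, and a committee size $k$ with $1\le k\le|\mathcal C|$.
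Voter $i$ has a real weight $w_i>0$ and approves the candidates in $A_i\subseteq\mathcal C$.
As in~\cite{linwang2026}, each candidate has at least one approver.
For $S\subseteq\mathcal N$ and $D\subseteq\mathcal C$, put
\[
  \wt(S)=\sum_{i\in S}w_i,
  \qquad n=\wt(\mathcal N),
  \qquad u_i(D)=|A_i\cap D|.
\]

\begin{definition}[Approximate Stability]
Let $\lambda\ge1$.
A committee $W$ of $k$ candidates is \emph{$\lambda$-stable} if every nonempty $T\subseteq\mathcal C$ satisfies
\[
  \wt\bigl(\{i\in\mathcal N:u_i(T)>u_i(W)\}\bigr)<\lambda\frac{n|T|}{k}.
\]
\end{definition}

\section{Weighted sequential Phragm\'en}\label{sec:rule}

The rule maintains a load $\ell_i$ for each voter, measured per unit of weight.
Lifting all approvers of a candidate $c$ to load at least $x$ adds the weighted load
\[
  F_{c,\ell}(x)=\sum_{i:c\in A_i}w_i\max\{0,x-\ell_i\}.
\]
This function is continuous, nondecreasing, and unbounded.
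It vanishes at $0$ and increases strictly wherever it is positive.
It therefore equals $1$ at exactly one point $\theta_\ell(c)>0$, called the \emph{funding height} of $c$.
Each round elects a candidate whose funding height is smallest.

\begin{algorithm}[H]
\caption{Weighted sequential Phragm\'en}\label{alg:phragmen}
\begin{algorithmic}[1]
\STATE Start with $W=\varnothing$ and all loads equal to $0$.
\FOR{$t=1,\ldots,k$}
  \STATE Pick any $c\in\mathcal C\setminus W$ minimizing $\theta_\ell(c)$, and set $\theta_t\leftarrow\theta_\ell(c)$.
  \STATE Add $c$ to $W$, and set $\ell_i\leftarrow\max\{\ell_i,\theta_t\}$ for each approver $i$ of $c$.
\ENDFOR
\STATE \textbf{return} $W$.
\end{algorithmic}
\end{algorithm}

Two facts are immediate from the update step.
Every round increases $\sum_iw_i\ell_i$ by exactly $1$, and every load is either $0$ or one of the heights $\theta_t$ selected so far.
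We prove Lin and Wang's theorem in the following form.

\begin{theorem}\label{thm:main}
Let $W$ be an output of Algorithm~\ref{alg:phragmen} on any weighted approval election, with ties broken in any way.
Then every nonempty $T\subseteq\mathcal C$ satisfies
\[
  \wt\bigl(\{i\in\mathcal N:u_i(T)>u_i(W)\}\bigr)
  \le\frac{2n|T|}{k+1}<\frac{2n|T|}{k}.
\]
In particular, $W$ is $2$-stable.
\end{theorem}

\section{The 2-Stability Guarantee}\label{sec:proof}

We define offers from voters to candidates and add them up in two ways.
Lemma~\ref{lem:candidate} bounds what a candidate receives, and Lemma~\ref{lem:voter} bounds what a deviating voter gives.

If $W=\mathcal C$, no voter strictly prefers any set to $W$, and the theorem holds.
Assume from now on that $W\ne\mathcal C$, and run the rule for one extra round, with $W$ still denoting the first $k$ winners.
Let $L=\max\{\theta_1,\ldots,\theta_{k+1}\}$.
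After this round the total weighted load is $k+1$ and no load exceeds $L$, so
\begin{equation}\label{eq:horizon}
  nL\ge k+1.
\end{equation}

For each voter $i$, cut $(0,L]$ at the values her load takes in the first $k$ rounds.
This gives $u_i(W)+1$ intervals, open on the left and possibly empty, which we call her \emph{gaps}.
Each $c\in A_i\cap W$ has a gap running from her load before $c$ is elected to her load afterwards, and we write $d_{i,c}$ for its length.
The one remaining gap ends at $L$.
For $z\in(0,L]$, her \emph{balance} $b_i(z)$ is the distance from $z$ to the left end of the gap containing $z$.
Her \emph{offer} to a candidate $c$ is
\[
  p_{i,c}(z)=
  \begin{cases}
    d_{i,c} & \text{if } c\in A_i\cap W,\\
    b_i(z)  & \text{if } c\in A_i\setminus W,\\
    0       & \text{if } c\notin A_i.
  \end{cases}
\]

\begin{lemma}\label{lem:candidate}
For all $c\in\mathcal C$ and $z\in(0,L]$, we have $\sum_{i\in\mathcal N}w_i\,p_{i,c}(z)\le1$.
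\end{lemma}

\begin{proof}
If $c\in W$, the sum is the weighted load added when $c$ is elected, which is $1$.
If $c\notin W$, take the first round $t\le k+1$ with $\theta_t\ge z$, and let $\ell$ be the load vector at its start.
Each $\ell_i$ is less than $z$ and is an endpoint of a gap of voter $i$, so $b_i(z)\le z-\ell_i$.
Since $c$ is available in round $t$, we have $\theta_\ell(c)\ge\theta_t\ge z$.
Hence
\[
  \sum_{i:c\in A_i}w_i\,b_i(z)\le F_{c,\ell}(z)\le1.\qedhere
\]
\end{proof}

The next lemma is the source of the factor $2$.
Figure~\ref{fig:balance} illustrates its proof.

\begin{lemma}\label{lem:voter}
Let $Z$ be uniformly distributed on $(0,L]$.
If $u_i(T)>u_i(W)$, then
\[
  \E\Bigl[\,\sum_{c\in T}p_{i,c}(Z)\Bigr]\ge\frac L2.
\]
\end{lemma}

\begin{proof}
Let $Z'$ be an independent copy of $Z$, and fix $z\in(0,L]$.
Within a gap of length $d$, the points where the balance is at most $b_i(z)$ form an interval of length $\min\{d,b_i(z)\}$.
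For the gap of a candidate $c\in A_i\cap W\cap T$, bound this length by $d_{i,c}$.
For every other gap, bound it by $b_i(z)$.
The number of these other gaps is $u_i(W\setminus T)+1$, which is at most $u_i(T\setminus W)$ because $u_i(T)>u_i(W)$.
Adding over all gaps,
\[
  L\cdot\Pr\bigl[b_i(Z')\le b_i(z)\bigr]
  \le\sum_{c\in A_i\cap W\cap T}d_{i,c}+u_i(T\setminus W)\,b_i(z)
  =\sum_{c\in T}p_{i,c}(z).
\]
Averaging over $z$ turns the left side into $L\cdot\Pr[b_i(Z')\le b_i(Z)]$.
This probability is at least $\frac12$, since the events $b_i(Z')\le b_i(Z)$ and $b_i(Z)\le b_i(Z')$ are equally likely and at least one of them occurs.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.55cm,font=\small]
  \draw[->] (0,0) -- (10.6,0);
  \draw[->] (0,0) -- (0,4.4) node[above] {balance};
  \foreach \s/\e/\h in {0/3/3,3/4/1,4/8/4,8/10/2}{
    \draw[thick,blue!70!black] (\s,0) -- (\e,\h);
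    \draw[dotted] (\e,\h) -- (\e,0);
  }
  \foreach \s/\e in {0/1.5,3/4,4/5.5,8/9.5}{
    \draw[line width=3pt,orange] (\s,0) -- (\e,0);
  }
  \foreach \s in {0,3,4,8,10}{
    \draw (\s,-0.22) -- (\s,0.22);
  }
  \draw[dashed] (0,1.5) node[left] {$b_i(z)$} -- (10,1.5);
  \draw[dotted] (5.5,1.5) -- (5.5,0);
  \fill (5.5,1.5) circle (1.8pt);
  \node[below=3pt] at (0,0) {$0$};
  \node[below=3pt] at (5.5,0) {$z$};
  \node[below=3pt] at (10,0) {$L$};
\end{tikzpicture}
\caption{\small The balance of a voter with three approved winners and four gaps.
Thick segments mark the points where her balance is at most $b_i(z)$.
Each gap contributes the smaller of its own length and $b_i(z)$.}
\label{fig:balance}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the set of voters with $u_i(T)>u_i(W)$.
Lemma~\ref{lem:voter} and then Lemma~\ref{lem:candidate} give
\[
  \frac L2\,\wt(S)
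  \le\E\Bigl[\,\sum_{c\in T}\sum_{i\in S}w_i\,p_{i,c}(Z)\Bigr]
  \le|T|.
\]
By~\eqref{eq:horizon}, $\wt(S)\le\frac{2|T|}{L}\le\frac{2n|T|}{k+1}$.
\end{proof}

\section{Discussion and open questions}\label{sec:discussion}

We derived the $2$-stability of weighted sequential Phragm\'en from a count of gaps and the symmetry of two independent samples.
The greedy choice made by the rule enters only in Lemma~\ref{lem:candidate}, while Lemma~\ref{lem:voter} concerns a single voter and holds wherever her interval is cut.
The constant $2$ is best possible for this rule by the construction of Lin and Wang~\cite[Theorem~2]{linwang2026}, a separate result that we neither use nor reprove.

Sequential Phragm\'en orders the candidates without reference to $k$, so every prefix of its order is $2$-stable for the corresponding committee size.
We do not know whether there is a constant $\lambda<2$ such that every approval election has an order whose prefixes are all $\lambda$-stable.

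\paragraph{AI Disclosure.}
The proof and the text were produced by Claude, an AI system.
They have not been refereed or formally verified.

\end{document}
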